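# Critical wetting in three-component Bose-Einstein condensates at finite coupling: exact phase boundary in Gross-Pitaevskii theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wetting of the interface between condensates 1 and 2 by a third condensate is studied in Gross-Pitaevskii theory, without assuming any symmetry between the components. A linear Schrödinger problem defines a threshold $K_c$ for the coupling $K_{12}$, below which wetting is impossible. Wherever the strongly segregated mixture is strictly wet, apart from one triple resonance, this threshold is proved to be the exact wetting boundary at large finite $K_{12}$. It is obtained in closed form for two families of mixtures. The transition is critical, with a continuously varying exponent that is found exactly. The strong segregation limit turns out to be singular: much of the region that is wet at $K_{12}=\infty$ is nonwet at every finite $K_{12}$.

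## I. Introduction

This paper derives an exact wetting phase boundary for three-component Bose-Einstein condensates (BECs) in Gross-Pitaevskii (GP) theory, with all three interspecies couplings $K_{ij}$ finite and with unequal healing lengths $\xi_i$.

Wetting in BECs was first predicted for two components at an optical wall [1,2]. Jimbo and Saito showed that a third component can act as a surfactant [3]. Indekeu, Thu and Berx obtained three-component wetting phase diagrams numerically and in the double-parabola approximation, and found evidence that critical wetting is generic [4].

The closest earlier work is Ref. [5], by Berx, Thu and Indekeu. It solves the nucleation problem exactly for strong segregation, $K_{12}=\infty$, and identifies the wetting boundary with the nucleation line on numerical grounds. Further numerical support is given in Ref. [6]. For $K_{13}=K_{23}=K$ and $\xi_1=\xi_2=\xi$ that line is $K=1+2\xi^2/\xi_3^2$. At finite $K_{12}$, Ref. [5] locates one degenerate point exactly and determines the critical wetting transitions numerically.

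We first obtain a necessary condition for wetting, $K_{12}\ge K_c$, valid for all parameters. It shows that there is no wetting at any finite $K_{12}$ if
$$K_{i3}\ge 1+\frac{\xi_i^2}{2\xi_3^2}\quad\text{for both } i=1,2. \tag{1}$$
In the symmetric case this bound on $K-1$ is four times smaller than the strong segregation value. Our main result is that the condition $K_{12}\ge K_c$ is also sufficient at large $K_{12}$, in the region described in Sec. V. This gives the exact location and exponent of a critical wetting transition over an open set of mixtures.

That competing decay lengths can make critical wetting nonuniversal is an idea of Aukrust and Hauge [7], later applied to three fluid phases [8]. Here the competition is derived from the GP functional with controlled errors, and states of every film thickness are compared.

## II. GP theory for three-component mixtures

We work at three-phase coexistence, with each wave function divided by its bulk value. Write $g\equiv K_{12}$ and $p\equiv(K_{13},K_{23},\xi_1,\xi_2,\xi_3)$, with all $K_{ij}>1$. In units of twice the pressure, the excess grand potential per unit area is [4,5]
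$$E_g[\psi]=\int\Big(\sum_i\xi_i^2\psi_i'^2+U\Big)dx,\qquad U=\frac12\Big(\sum_i\psi_i^2-1\Big)^2+\sum_{i<j}(K_{ij}-1)\psi_i^2\psi_j^2 . \tag{2}$$
The zeros of $U$ are the pure phases $e_1,e_2,e_3$. Replacing $\psi_i$ by $\min(|\psi_i|,1)$ does not raise $E_g$.

The tension $\gamma_{12(3)}$ is the infimum of $E_g$ over profiles from $e_1$ to $e_2$, and $\gamma_{13},\gamma_{23}$ are the two-component tensions. Put
$$\gamma=\gamma_{13}+\gamma_{23},\qquad S=\gamma-\gamma_{12(3)}\ge0 .$$
The 1-2 interface is **wet** if $S=0$ and **nonwet** if $S>0$. Raising $g$ cannot increase $S$.

Inside phase 3, the densities of components 1 and 2 decay, and $\psi_3$ heals, at the respective rates
$$a=\frac{2\sqrt{K_{13}-1}}{\xi_1},\qquad b=\frac{2\sqrt{K_{23}-1}}{\xi_2},\qquad c=\frac{\sqrt2}{\xi_3}.$$
We label the components so that $a\le b$. Condition (1) then reads $a\ge c$.

We use the following results of Ref. [9] on two-component interfaces; they apply after rescaling $\psi_i$ by $\xi_i$.

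- A minimizer exists. It is strictly monotone and approaches the bulk exponentially.
- Minimizing sequences have uniformly convergent subsequences, after translation.
- The second variation is nonnegative. Its kernel is the translation mode, and the rest of its spectrum is bounded away from zero.

The minimizer is also unique up to translation. Let $(\Psi,\chi)$ and $(\tilde\Psi,\tilde\chi)$ be minimizers with $\Psi(0)=\tilde\Psi(0)$. Take the pair $(\max(\Psi,\tilde\Psi),\min(\chi,\tilde\chi))$ and the complementary pair. Their total energy is no greater than that of the original two, so both are minimizers and solve the GP equations. By the strong maximum principle the first pair equals each of the original ones. It follows that the minimizer depends continuously on $p$.

Let $(\Psi_2,\chi_2)$ be the components $(\psi_2,\psi_3)$ of the 3-2 interface, with $\Psi_2(0)=1/2$. Let $(\Psi_1,\chi_1)$ be the components $(\psi_1,\psi_3)$ of the 1-3 interface, with $\Psi_1(-L)=1/2$. Put $D_i=1-\chi_i^2$. With $\eta=1-\chi_2$, the GP equations are
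$$\xi_2^2\Psi_2''=(K_{23}-1+\Psi_2^2-K_{23}D_2)\Psi_2,\qquad \xi_3^2\eta''=\chi_2(1+\chi_2)\eta-K_{23}\chi_2\Psi_2^2 .$$
For $x\le0$ and $m=\min(b,c)$, variation of constants gives
$$\Psi_2^2=A_2e^{bx}(1+O(\omega)),\qquad 2\Psi_2'/\Psi_2=b+O(\omega),\qquad D_2+|\chi_2'|=O(\omega),\qquad D_2\ge C^{-1}e^{cx}, \tag{3}$$
where $A_2>0$ and $\omega=(1+|x|)e^{mx}$. The last bound follows from $\eta''\le c^2\eta$.

These estimates are locally uniform in $p$, and the factor $1+|x|$ can be dropped when $b\ne c$. As $x\to-\infty$, the ratio $D_2/\Psi_2^2$ tends to $K_{23}/(1-b^2/c^2)$ if $b<c$, and to infinity otherwise. The mirror statements hold for the 1-3 interface in the variable $t=x+L$, with $a$ and $A_1$ replacing $b$ and $A_2$.

## III. A necessary condition for wetting at arbitrary couplings

### A. The threshold $K_c$

Consider the profiles $\psi=(\Psi_1f,\Psi_2,\chi_1\chi_2)$, where $f$ is bounded, Lipschitz, and equal to 1 near $-\infty$. Such factorizations are familiar from Ref. [10]. Define
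$$v=g\Psi_2^2-K_{13}D_2,\qquad v_L=g\Psi_2^2-K_{13}\chi_1^2D_2=v+K_{13}D_1D_2 .$$
Then, exactly,
$$E_g[\psi]-\gamma=\int\Psi_1^2(\xi_1^2f'^2+v_Lf^2)+\frac12\int\Psi_1^4(f^2-1)^2-\int D_2\Big[\xi_3^2\chi_1'^2+D_1^2\big(1-\tfrac12D_2\big)\Big]. \tag{4}$$

To check this, first take $f=1$ and subtract the two interface energies. The remaining integrand is
$$\xi_3^2\big(\tfrac12D_1'D_2'-D_2\chi_1'^2-D_1\chi_2'^2\big)+\Psi_1^2v_L-K_{23}\Psi_2^2\chi_2^2D_1+D_1D_2\big(1-D_1-D_2+\tfrac12D_1D_2\big).$$
Integrate its first term by parts, using $-\tfrac12\xi_3^2D_2''=\xi_3^2\chi_2'^2+\chi_2^2(K_{23}\Psi_2^2-D_2)$. For general $f$, use $(\Psi_1f)'^2=\Psi_1^2f'^2+\Psi_1'(\Psi_1f^2)'$ and the GP equation for $\Psi_1$.

Suppose $a<b$. Call $f$ *admissible* if it also vanishes near $+\infty$, and define
$$Q[f]=\int e^{-ax}(\xi_1^2f'^2+vf^2)\,dx,\qquad K_c=\sup_{f\ \rm admissible}\frac{\int e^{-ax}(K_{13}D_2f^2-\xi_1^2f'^2)\,dx}{\int e^{-ax}\Psi_2^2f^2\,dx}. \tag{5}$$
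Thus $g<K_c$ exactly when $Q[f]<0$ for some admissible $f$. If $a\ge c$, the numerator diverges by (3), and $K_c=\infty$.

Multiply (4) by $e^{aL}$ and let $L\to\infty$ at fixed $f$. The last term is nonpositive and the quartic term tends to zero. Moreover $e^{aL}\Psi_1^2$ is bounded by $Ce^{-ax}$ and tends to $A_1e^{-ax}$. Dominated convergence for the positive terms and Fatou's lemma for the negative one give
$$\limsup_{L\to\infty}e^{aL}(E_g[\psi]-\gamma)\le A_1Q[f].$$

In the borderline case $a=b$, define $K_c=K_{13}\lim_{x\to-\infty}D_2/\Psi_2^2$, which is again infinite if $a\ge c$, and take $f=1$. The function $e^{aL}\Psi_1^2\Psi_2^2$ lies between positive constants on $[-L,0]$ and decays exponentially outside. If $g<K_c$, then $v_L/\Psi_2^2$ stays below a negative constant on $[-L,0]$, except within a bounded distance of the ends. Hence $e^{aL}(E_g[\psi]-\gamma)\to-\infty$.

**Result 1.** *For all parameters, the 1-2 interface is nonwet if $K_{12}<K_c$. Under condition (1) it is nonwet for every finite $K_{12}$.*

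### B. The cases $K_{23}=3$, $\xi_3=\xi_2$ and $K_{23}=3/2$, $\xi_3=2\xi_2$

In both cases $b=2c$, and the 3-2 interface is known [11,12]. With $y=1/(1+e^{-cx})$ it is
$$\Psi_2=y,\qquad D_2=ny-(n-1)y^2,$$
where $n=2$ in the first case and $n=1$ in the second. These profiles are the minimizers, because they make both squares in Eq. (8) below vanish, with $\Delta=0$.

Let $a<c$. The Euler-Lagrange equation of $Q$ is
$$\xi_1^2(f''-af')=vf. \tag{6}$$
It is solved by $f=(1-y)^\sigma$ provided that
$$\xi_1^2\sigma c(c-a)=nK_{13},\qquad g=\xi_1^2c^2\sigma(\sigma+1)-(n-1)K_{13}.$$
This solution is positive, and $e^{-ax}f'\to0$ as $x\to-\infty$. Integration by parts then gives, for every admissible $\phi$,
$$Q[\phi]=\xi_1^2\int e^{-ax}f^2[(\phi/f)']^2\,dx\ge0 .$$
Truncations of $f$ bring $Q$ arbitrarily close to zero while the denominator in (5) stays bounded away from zero. This value of $g$ is therefore $K_c$:
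$$K_c=\frac{n^2K_{13}^2\,\xi_3^2}{2\xi_1^2(1-\theta)^2}+\frac{nK_{13}}{1-\theta}-(n-1)K_{13},\qquad \theta\equiv\frac ac=\sqrt{2(K_{13}-1)}\,\frac{\xi_3}{\xi_1}<1\quad\text{(exact)}. \tag{7}$$
As a check, let $\xi_1=\xi_3$ and $K_{13}\to1$, so that components 1 and 3 have the same properties. Then (7) gives $K_c=K_{23}$ in both cases.

## IV. Wetting for strong segregation of components 1 and 2

At $g=\infty$ only segregated profiles, with $\psi_1\psi_2\equiv0$, are allowed. Let $\Gamma(s)$ be the infimum of the energy over segregated profiles from $e_1$ to $e_2$ that pass through $(0,0,s)$. It is continuous, since a detour along the $\psi_3$ axis from $s$ to $s'$ costs $O(|s-s'|)$.

We call $p$ **strictly wet** if $\Gamma(s)>\gamma$ for all $0\le s<1$. This means that the strongly segregated interface is wet and that no state with $s<1$ coexists with the wet state.

### A. An explicit strictly wet region

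Let $F_i(s)$ be the infimum of the two-component energy on $x\le0$, over profiles $(\psi,\chi)=(\psi_i,\psi_3)$ from $(1,0)$ to $(0,s)$. It is continuous, and $F_i(1)\ge\gamma_{i3}$. Put $\Delta=1+2\xi_i^2/\xi_3^2-K_{i3}$ and
$$u=\xi_i\psi'+\frac{1-\psi^2-\chi^2}{\sqrt2},\qquad z=\xi_3^2\chi'-\sqrt2\,\xi_i\psi\chi .$$
Completing squares with the known superpotential $\psi-\psi^3/3-\psi\chi^2$ [13] gives
$$E=\frac{2\sqrt2}{3}\xi_i+\int\Big(u^2+\frac{z^2}{\xi_3^2}-\Delta\,\psi^2\chi^2\Big)dx . \tag{8}$$

We claim that $F_i(s)>\gamma_{i3}$ for all $s<1$ when $\Delta>0$. This is the analogue of hard-wall wetting [1,2], with $\chi$ free at the wall.

If the claim fails, $F_i$ attains its minimum at some $s<1$, with value at most $\gamma_{i3}$. A minimizing sequence for $F_i(s)$ has a locally uniform limit. This limit cannot tend to $e_3$ at $-\infty$, since the sequence would then cost $\gamma_{i3}$ plus a positive amount. So a minimizer exists, and it solves the GP equations with $\psi(0)=\chi'(0)=0$.

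The first integral $\xi_i^2\psi'^2+\xi_3^2\chi'^2=U$ gives $u(0)=0$, and clearly $z(0)=0$. The GP equations give
$$-u'=\frac{\sqrt2}{\xi_i}\psi u+\frac{\sqrt2}{\xi_3^2}\chi z+\frac{\Delta}{\xi_i}\psi\chi^2,\qquad -z'=\sqrt2\,\chi u+\frac{\sqrt2\,\xi_i}{\xi_3^2}\psi z+\Delta\,\psi^2\chi .$$
All coefficients and sources are nonnegative. Hence $u$ and $z$ are nonnegative and nondecreasing as $x$ runs from $0$ to $-\infty$. Both vanish at $-\infty$, so they vanish identically. This forces $\chi\equiv0$ and $\psi=-\tanh(x/\sqrt2\xi_i)$.

Now add $\chi=\epsilon\,[\cosh(x/\sqrt2\xi_i)]^{-2\xi_i^2/\xi_3^2}$. It keeps $z=0$ and makes $u=O(\epsilon^2)$, so it lowers (8) at order $\epsilon^2$. This contradiction proves the claim. By continuity in $K_{i3}$, we also have $F_i\ge\gamma_{i3}$ when $\Delta=0$.

Consider a segregated profile through $(0,0,s)$ with $s<1$. Let $s_1$ and $s_2$ be the values of $\psi_3$ at the first and last points where $\psi_1=\psi_2=0$. The two outer parts cost at least $F_1(s_1)+F_2(s_2)$. If $s_1>(1+s)/2$, the middle part costs a fixed positive amount. Otherwise $F_1(s_1)-\gamma_{13}$ has a fixed positive lower bound, provided $\Delta>0$ for $i=1$. Therefore $p$ is strictly wet whenever $a<2c$ and $b\le2c$, that is,
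$$K_{13}<1+\frac{2\xi_1^2}{\xi_3^2},\qquad K_{23}\le1+\frac{2\xi_2^2}{\xi_3^2}. \tag{9}$$
The corner of this rectangle is the point $D'$ of Ref. [5]. The rectangle contains both families of Sec. III B.

### B. Only thick films compete at large coupling

Following the crossing criterion of Ref. [14], define $\mathcal N_L$ as the set of profiles from $e_1$ to $e_2$ that satisfy
$$\psi_1(-L)=\psi_2(0)=\tfrac12,\qquad \|\psi-(\Psi_1,\Psi_2,\chi_1\chi_2)\|_\infty\le\epsilon .$$
The interface potential is $V_g(L)=\inf_{\mathcal N_L}E_g-\gamma$. It is nondecreasing in $g$.

Let $p_0$ be strictly wet, and fix any $\epsilon>0$ and $L_0$. We show that, for $p$ near enough to $p_0$ and $g$ large enough,
$$S=\max\Big(0,\,-\inf_{L\ge L_0}V_g(L)\Big). \tag{10}$$

Take $p_n\to p_0$, $g_n\to\infty$, and profiles $\psi^n$ with values in $[0,1]^3$ and $E_{g_n}[\psi^n]\le\gamma(p_n)$. They are uniformly Hölder continuous and $\int(\psi_1^n\psi_2^n)^2\to0$. Hence $\epsilon_n=\sup_x\min(\psi_1^n,\psi_2^n)\to0$.

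Replace $\psi_i^n$ by $(\psi_i^n-\epsilon_n)_+/(1-\epsilon_n)$ for $i=1,2$. The new profile is segregated. Its gradient terms grow by a factor of at most $1+o(1)$, and so does $U$, evaluated at $g=2$. Away from the pure phases this follows from uniform continuity. Near a pure phase, $U$ is a positive diagonal quadratic form to leading order, and each coordinate's distance from that phase grows by a factor of at most $1/(1-\epsilon_n)$.

The segregated profiles thus have energy at most $\gamma+o(1)$ at $p_0$. By strict wetting, $\psi_3^n\to1$ at their first and last points with $\psi_1=\psi_2=0$. The two outer parts can be completed to $e_3$ at cost $o(1)$, so they cost at least $\gamma_{13}-o(1)$ and $\gamma_{23}-o(1)$. Each is therefore a minimizing sequence, and the middle part has energy $o(1)$ and stays near $e_3$.

By Sec. II the outer parts converge uniformly, after translation, to the two interfaces. Their separation diverges, since $\Psi_1$ and $\Psi_2$ never vanish. So for large $n$ a translate of $\psi^n$ lies in some $\mathcal N_L$ with $L\ge L_0$, which proves (10).

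## V. Exact wetting boundary for large finite coupling

Fix a strictly wet $p_0$ at which $a,b,c$ are not all equal. If $a>c$ at $p_0$, Result 1 settles all nearby mixtures. Three cases remain at $p_0$:
$$\text{(i) } a<\min(b,c),\qquad\text{(ii) } a=b<c,\qquad\text{(iii) } a=c<b .$$
We work in a small neighborhood of $p_0$. There we may assume $a\le b$ by relabeling, and $a<c$ by Result 1.

Put $\beta=\min(b,3a/2)$. Let $\mu$ be a fixed number slightly above $a$ in case (i), $\mu=b$ in case (ii), and $\mu=c$ in case (iii). Then $a\le\mu\le\beta$, and $D_2\le Ce^{\mu x}$ for all $x$. Constants $C$ are independent of $p$, $g$ and $L$, and $\asymp$ means that a ratio lies between two positive constants.

### A. The linear problem

Choose $X>0$ with $4K_{13}\int_{-\infty}^{-X}D_2\le a\xi_1^2$. Then choose $g_*$ so large that, for $g\ge g_*$:

- $v\ge\frac12g\Psi_2^2$ on $x\ge-X$;
- $K_{13}-1+v\ge\frac12(K_{13}-1)$ everywhere, and likewise with 1 and 2 interchanged.

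For $g\ge g_*$ define
$$Q_L(g)=\min_{f(-L)=1}\int_{-L}^\infty e^{-ax}(\xi_1^2f'^2+vf^2)\,dx .$$
In terms of $e^{-ax/2}f$ this is a Schrödinger problem with the positive potential $K_{13}-1+v$. The minimizer is its positive decaying solution, and it satisfies (6). Hence $Q_L=q(-L)$, where
$$q=-\xi_1^2e^{-ax}\frac{f'}{f},\qquad q'=-e^{-ax}v+\frac{e^{ax}q^2}{\xi_1^2}. \tag{11}$$

To bound $Q_L$ from below, let $T=\int_{-L}^\infty e^{-ax}f'^2$. The Cauchy-Schwarz inequality gives $(f-1)^2\le Te^{ax}/a$. By the choice of $X$ and $g_*$, for $L\ge0$,
$$Q_L\ge\tfrac12\xi_1^2T+\tfrac12g\int_{-L}^\infty e^{-ax}\Psi_2^2f^2-2K_{13}I_L,\qquad I_L=\int_{-L}^0e^{-ax}D_2\le CL. \tag{12}$$
Let $\ell=b^{-1}\ln g$, so that $g\Psi_2^2\asymp1$ on $[-\ell,1-\ell]$. Either $f\ge1/2$ throughout that interval, or $T\ge C^{-1}e^{a\ell}$. In both cases
$$Q_L\ge C^{-1}g^{a/b}-CI_L\qquad(L\ge\ell). \tag{13}$$

For an upper bound, take a trial function equal to 1 up to $\max(-L,0)$ that then falls linearly to zero over a unit length. Together with (12), this gives
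$$-C|x|\le q\le Cg(1+|x|)\quad(x\le0),\qquad 0\le q\le Cge^{-ax}\quad(x\ge0). \tag{14}$$
Extend the minimizer by $f=1$ for $x<-L$. Integrating $f'/f$ with the help of (14), we find
$$0<f\le C,\qquad |f'|+|f-1|\le Cg\,k,\qquad k\equiv(1+x_-)e^{-ax_-}, \tag{15}$$
where $x_-=\max(-x,0)$.

### B. The interface potential

We now show that, for suitable $\epsilon$ and $L_0$, for all $L\ge L_0$ and $g_*\le g\le e^{aL/4}$,
$$V_g(L)=A_1e^{-aL}Q_L(g)+O(\mathcal E),\qquad \mathcal E=e^{-\mu L}+g^2e^{-\beta L}. \tag{16}$$

Let $\psi^*=(\Psi_1f,\Psi_2,\chi_1\chi_2)$, with the $f$ just constructed. Put $h=(1+t_+)e^{-at_+}$, where $t_+=\max(x+L,0)$. By (3),
$$\Psi_1^2+D_1+|\chi_1'|\le Ch,\qquad \Psi_2^2+D_2+|\chi_2'|\le Ck,\qquad \Psi_2^2+k^2\le Ce^{\beta x}.$$
For $t\ge0$ we also have $|\Psi_1^2-A_1e^{-at}|\le Ch^2$ and $|a+2\Psi_1'/\Psi_1|\le Ch$. Finally,
$$\int h^2e^{\nu x}dx\le Ce^{-\nu L}\qquad(a\le\nu\le3a/2).$$

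*Energy of $\psi^*$.* Inserting these bounds and (15) in the identity (4) gives
$$\big|E_g[\psi^*]-\gamma-A_1e^{-aL}Q_L\big|\le C\int h^2(D_2+g\Psi_2^2+g^2k^2)\le C\mathcal E. \tag{17}$$
Furthermore, $\Psi_1|f-1|$ and $g\psi_1^*\psi_2^*$ are both at most $Cge^{-aL/2}$, which is small. In particular $\psi^*\in\mathcal N_L$. This proves the upper bound in (16).

*First variation.* Any other member of $\mathcal N_L$ with finite energy is $\psi^*+w$, with $w\in H^1$, $\|w\|_\infty\le2\epsilon$ and $w_1(-L)=w_2(0)=0$. The kink of $f$ at $-L$ therefore does not contribute, and the first variation is $2\int R\cdot w$. Using (6),
$$\begin{aligned}
R_1&=\Psi_1\big[-\xi_1^2(a+2\Psi_1'/\Psi_1)f'+K_{13}D_1D_2f+\Psi_1^2(f^2-1)f\big]\quad(x>-L),\\
R_1&=\Psi_1v_L\quad(x<-L),\\
R_2&=\Psi_2\big(g\Psi_1^2f^2-K_{23}\chi_2^2D_1\big),\\
R_3&=\chi_1\chi_2\big[D_1D_2+K_{13}\Psi_1^2(f^2-1)\big]-2\xi_3^2\chi_1'\chi_2' .
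\end{aligned}$$
Thus $|R|\le Cgh(k+\Psi_2)$, and $\|R\|_2^2\le C\mathcal E$.

*Remainder at $g=g_*$.* Split the second variation with a quadratic partition of unity that varies only on $[-2L/3,-L/3]$. This introduces an error $O(L^{-2})\|w\|_2^2$. On each side, up to an error $o(1)\|w\|_2^2$, the form separates into two parts:

- The two-component second variation. It is coercive, because the crossing condition excludes the translation mode.
- A Schrödinger form for the absent component. It is coercive by the choice of $g_*$.

Terms beyond second order are $O(\epsilon)\|w\|_2^2$. For small $\epsilon$ and large $L$, the remainder of $E_{g_*}$ beyond first order is therefore at least $2\kappa\|w\|_{H^1}^2$, with a fixed $\kappa>0$.

*Remainder at $g>g_*$.* We have $E_g=E_{g_*}+(g-g_*)\int\Pi^2$, where $\Pi=\psi_1\psi_2$. With $\Pi_*=\psi_1^*\psi_2^*$, the remainder of $\Pi^2$ beyond first order in $w$ is
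$$(\Pi-\Pi_*)^2+2\Pi_*w_1w_2\ge-\Pi_*|w|^2 .$$
Since $g\Pi_*$ is small, the coercivity holds uniformly in $g$:
$$E_g[\psi^*+w]\ge E_g[\psi^*]-2\|R\|_2\|w\|_2+\kappa\|w\|_2^2\ge E_g[\psi^*]-C\mathcal E .$$
Together with (17), this proves (16).

### C. The phase boundary

In case (i), $I_L$ is bounded. By (13) there is a fixed $g_1$ with $Q_L(g_1)\ge1$ for large $L$, while $e^{aL}\mathcal E\to0$.

In case (ii), $D_2\le C\Psi_2^2$, so there is a fixed $g_1\ge g_*$ with $v\ge\Psi_2^2$. By (15), $f\ge1/2$ to the left of a fixed point $-X'$. Hence
$$Q_L(g_1)\ge C^{-1}\int_{-L}^{-X'}e^{(b-a)x}dx .$$
This exceeds any prescribed constant when $b-a$ is small and $L$ is large, while $e^{aL}\mathcal E$ stays bounded.

In both cases $V_g(L)\ge V_{g_1}(L)>0$ for $g\ge g_1$ and $L\ge L_0$. By (10) the interface is wet for all large $g$. By Result 1, such $g$ satisfy $g\ge K_c$.

Case (iii) contains the transition. Here $\delta=c-a>0$ is small, while $b-c$ and $\beta-c$ are bounded away from zero. Fix $M$ with $Ma/b\ge2$, and increase $L_0$ as needed. For $g_*\le g\le L^M$ we have $e^{aL}\mathcal E\le2e^{-\delta L}$.

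At $g=L^M$, Eq. (13) gives $Q_L\ge C^{-1}L^2-CL$. By (16) and monotonicity in $g$,
$$V_g(L)>0\qquad(g\ge L^M). \tag{18}$$

For $g_*\le g\le L^M$ and $x\le-L$, the term $g\Psi_2^2$ is negligible beside $D_2\asymp e^{cx}$. Also $e^{ax}q^2\le Ce^{\delta x}$ there, by (14). The Riccati equation (11) then gives $q'\asymp e^{\delta x}$. Hence $Q_\infty=\lim_{L\to\infty}Q_L$ exists, and
$$Q_L-Q_\infty\asymp\frac{e^{-\delta L}}{\delta}.$$
For small $\delta$ this difference dominates the error $O(e^{-\delta L})$ coming from (16). Therefore
$$V_g(L)=A_1\big[Q_\infty(g)\,e^{-aL}+B\,e^{-cL}\big],\qquad B\asymp\frac1\delta\qquad(g_*\le g\le L^M), \tag{19}$$
where $B>0$ may depend on $g$ and $L$.

It remains to identify $Q_\infty$. Every admissible $f$ has $Q[f]\ge Q_\infty$. Conversely, the minimizer for $Q_L$, extended by 1 on the left and cut off far to the right, has $Q=Q_L+o(1)$. So $Q_\infty=\inf Q[f]$, and $Q_\infty(g)\ge0$ exactly when $g\ge K_c$.

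For $g\ge K_c$, Eqs. (18) and (19) give $V_g(L)>0$ for all $L\ge L_0$. Combining this with (10) and Result 1, we obtain the main result.

**Result 2.** *Let $p_0$ be strictly wet, for example any point of the rectangle (9), and suppose that $a=b=c$ does not hold at $p_0$. There are a neighborhood of $p_0$ and a number $g_0$ such that, in this neighborhood and for all finite $K_{12}\ge g_0$,*
$$\text{the 1-2 interface is wet}\iff K_{12}\ge K_c\qquad\text{(exact)}. \tag{20}$$

In the rectangle (9), the interface is thus wet at all sufficiently large finite $K_{12}$ if $a<c$, and at no finite $K_{12}$ if $a\ge c$. At $K_{12}=\infty$ the whole rectangle is wet.

For equal healing lengths, the square $1<K_{13},K_{23}<3$ is wet under strong segregation. Its part with $K_{13},K_{23}\ge3/2$ is never wet at finite coupling. There $S$ is positive, although the argument of Sec. IV B shows that it tends to zero as $K_{12}\to\infty$.

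### D. The order of the transition

We continue with case (iii). The bound (13), and a trial function that falls from 1 to 0 on $[-\ell,1-\ell]$, give
$$C^{-1}g^{a/b}-\frac C\delta\le Q_\infty(g)\le Cg^{a/b}-\frac{g^{-\delta/b}}{C\delta}.$$
For small $\delta$ we therefore have $Q_\infty(g_*)<0$, so that $g_*<K_c<\infty$ and $Q_\infty(K_c)=0$. The two bounds give $K_c^{a/b}\le C/\delta$ and $K_c^{c/b}\ge1/(C\delta)$. Since $\delta^{-\delta/a}$ is bounded,
$$K_c\asymp(c-a)^{-b/c}. \tag{21}$$
Thus $K_c>g_0$ for small $\delta$, and the transition lies within the range of Result 2.

Now fix such a $p$, and allow the constants to depend on it. As an infimum of affine functions, $Q_\infty$ is concave in $g$. It is also nondecreasing and unbounded above, so it has a positive finite left derivative at $K_c$. Hence $\tau\equiv-Q_\infty(g)\asymp K_c-g$ as $g\uparrow K_c$.

By (18) and (19), $V_g(L)<0$ requires $e^{-\delta L}\le C\tau$, and then $V_g(L)\ge-A_1\tau e^{-aL}$. This gives $S\le C\tau^{1+a/\delta}=C\tau^{c/\delta}$. Choosing $e^{-\delta L}$ equal to a small constant times $\tau$ gives the matching lower bound.

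The same two inequalities confine $L$, along a minimizing sequence, to the range $e^{-\delta L}\asymp\tau$. So an equilibrium profile exists, and its thickness lies in that range.

**Result 3.** *Let $p_0$ be strictly wet with $a=c<b$. For every $p$ sufficiently close to $p_0$ with $a<c$, the wetting transition takes place at $K_{12}=K_c$ and is critical. As $K_{12}\uparrow K_c$,*
$$S\asymp(K_c-K_{12})^{2-\alpha_s},\qquad L=\frac{1}{c-a}\ln\frac1{K_c-K_{12}}+O(1),$$
*with*
$$2-\alpha_s=\frac{c}{c-a}=\frac{1}{1-\sqrt{2(K_{13}-1)}\;\xi_3/\xi_1}\qquad\text{(exact)}. \tag{22}$$

In particular, for both families of Sec. III B, any fixed $\xi_1/\xi_3$, and $\theta$ sufficiently close to 1, the closed formula (7) is the exact critical wetting boundary.

## VI. Conclusion

Within GP theory, the wetting boundary of a three-component mixture at large finite $K_{12}$ has been reduced to a linear problem on a single two-component interface. As with the nucleation problem of Ref. [5], it has closed solutions in special cases. The transition is critical, and its exponent varies continuously with $K_{13}$ and $\xi_3/\xi_1$.

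The strong segregation phase diagram is not the limit of the finite-coupling diagrams. At any finite $K_{12}$, healing of the film attracts the two interfaces with strength $e^{-cL}$. Components 1 and 2 repel through their densities, and this repulsion prevails at large $L$ only if $a<c$.

Several questions remain open here. The proof gives no numerical value for $g_0$, and it excludes the triple resonance $a=b=c$. Outside the range of Result 2, $K_c$ is established only as a lower bound on the wetting threshold, and a first-order transition may occur above it. We have not addressed the conjecture of Ref. [5] that nucleation and wetting coincide at $K_{12}=\infty$, and none of the results depends on it.
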